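\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wed}{\mathsf{\Lambda}}
\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\uu}{\mathrm{u}}
\newcommand{\sss}{\mathrm{s}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Flexibility of Lyapunov exponents at no $C^1$ cost}
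\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bochi, Katok and Rodriguez Hertz asked how $C^r$ bounds limit the flexibility of Lyapunov exponents. We answer the question for $r=1$. All the spectra in their main theorem can be reached with an arbitrarily small increase of the Lipschitz constant, and the same holds for all smaller positive values of the entropy of an arbitrary conservative Anosov diffeomorphism. Passing to the limit, we show that every smooth conservative Anosov diffeomorphism is topologically conjugate to an ergodic conservative $C^1$ diffeomorphism whose exponents all vanish.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The cost of flexibility}

The flexibility program, set out by Bochi, Katok and Rodriguez Hertz in \cite{BKR}, predicts that the numerical invariants of smooth systems obey only a few general constraints. Their main result \cite[Theorem~1.5]{BKR} starts from a conservative Anosov diffeomorphism with simple dominated splitting. It deforms this map so as to reach any simple Lyapunov spectrum that has the same index and is strictly majorized by the initial one. Earlier, Hu, Jiang and Jiang \cite{HJJ} had made the metric entropy of conservative Anosov maps arbitrarily small. Carrasco and Saghin \cite{CS} later found spectra outside the majorized range, and Erchenko \cite{Er} treated two measures at once on $\T^2$.

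As the exponents approach zero, something has to degenerate. In \cite[\S1.7.2]{BKR} the authors ask what remains of flexibility when the $C^r$ norms are bounded, and they expect their own deformations to be costly already for $r=1$.

There are good reasons to suspect an obstruction. Let $T$ be a smooth expanding map of the circle that preserves length and satisfies $|T'|\le K$. The numbers $1/|T'|$ add up to $1$ over each fiber, so $|T'|\ge K/(K-1)$ everywhere and the entropy is bounded below in terms of $K$. For a conservative diffeomorphism $f$ of $\T^d$ homotopic to a hyperbolic matrix $L$ we have $\int Df^n\dd m=L^n$. A Lipschitz bound therefore forces $Df^n$ to be large on a set whose volume is bounded below in terms of $n$. The exponents can be small only if this expansion is cancelled later, and the cancellation must not destroy uniform hyperbolicity.

We show that such cancellation is always possible, and that it requires essentially no increase in the size of the derivative.

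\subsection{Setting}

Let $M$ be a closed connected manifold of dimension $d\ge2$ with a smooth probability volume $m$. Fix $r\in\{2,3,\dots,\infty\}$ and $u\in\{1,\dots,d-1\}$. Let $\cA\subset\Diff^r_m(M)$ be the set of conservative Anosov diffeomorphisms whose unstable bundle has dimension $u$. Let $\cS\subset\cA$ consist of those with a \emph{simple dominated splitting}, meaning a dominated splitting $E_1\oplus\dots\oplus E_d$ into lines. Paths in these sets are understood to be continuous in the $C^r$ topology.

For $\bxi=(\xi_1,\dots,\xi_d)\in\R^d$ put $\hat\xi_k=\xi_1+\dots+\xi_k$ and
\[
\gap(\bxi)=\min\{\xi_1-\xi_2,\ \dots,\ \xi_{d-1}-\xi_d,\ \xi_u,\ -\xi_{u+1}\}.
\]
The function $\gap$ is concave. For vectors with nonincreasing entries and sum zero, we write $\bxi\preccurlyeq\bxi'$ if $\hat\xi_k\le\hat\xi'_k$ for $1\le k<d$, and $\bxi\prec\bxi'$ if all these inequalities are strict.

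The Lyapunov spectrum of an ergodic $g\in\Diff^1_m(M)$ is denoted by $\blam(g)=(\lambda_1(g),\dots,\lambda_d(g))$, in nonincreasing order. Its partial sums are
\begin{equation}\label{e.inf}
\hat\lambda_k(g)=\inf_{n\ge1}\frac1n\int\log\|\wed^kDg^n\|\dd m,
\end{equation}
and the infimum is also the limit. Elements of $\cA$ are ergodic, and their entropy is $h_m(g)=\hat\lambda_u(g)$. The entropy is continuous on $\cA$, and the whole spectrum is continuous on $\cS$.

\subsection{Formulation of results}

In \S\ref{ss.orbit} we attach to each $f\in\cA$ a smooth Riemannian metric. We measure $\Lip(g)=\max_x\|Dg(x)\|$ in this metric and set
\[
\cB(f,\epsilon)=\big\{g\;;\ \Lip(g)<\Lip(f)+\epsilon,\ \ \Lip(g^{-1})<\Lip(f^{-1})+\epsilon\big\}.
\]
The metric does not depend on $\epsilon$ or on the exponents we aim for. In any other metric, therefore, the results below hold with a uniform constant as the bound.

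\begin{theorem}\label{t.spectra}
Let $f\in\cS$ and $\epsilon>0$. If $\bxi\prec\blam(f)$ and $\gap(\bxi)>0$, then there is a path in $\cS\cap\cB(f,\epsilon)$ from $f$ to a diffeomorphism with Lyapunov spectrum $\bxi$.
\end{theorem}

These are exactly the spectra of \cite[Theorem~1.5]{BKR}; the bound is the new part. If $f\in\cS$ is a toral automorphism $L$, our metric is flat, the eigenlines are orthogonal, and $\Lip(f)$ is the spectral radius of $L$. No map homotopic to $L$ has a smaller Lipschitz constant, so the bound is then optimal up to $\epsilon$.

For the entropy we need no assumption on dominated splittings.

\begin{theorem}\label{t.entropy}
Let $f\in\cA$ and $\epsilon>0$. If $0<h\le h_m(f)$, then there is a path in $\cA\cap\cB(f,\epsilon)$ from $f$ to a diffeomorphism with entropy $h$.
\end{theorem}

The derivatives can even be kept equicontinuous.

\begin{theorem}\label{t.compact}
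\begin{enumerate}
\item[(a)] Let $f\in\cA$ and $0<h_0<h_m(f)$. There is a compact set $\cK\subset\Diff^1_m(M)$ such that every number in $(0,h_0]$ is the entropy of an element of $\cK\cap\cA$.
\item[(b)] Let $f\in\cS$ and $\bxi^0\prec\blam(f)$. There is a compact set $\cK\subset\Diff^1_m(M)$ such that every $\bxi\preccurlyeq\bxi^0$ with $\gap(\bxi)>0$ is the spectrum of an element of $\cK\cap\cS$.
\end{enumerate}
\end{theorem}

The method of \cite{BKR} cannot make two exponents equal; see \cite[\S1.7.1]{BKR}. Our control of the derivative allows us to pass to the limit and obtain repeated and zero exponents in class $C^1$, with the topological dynamics unchanged.

\begin{theorem}\label{t.limit}
Let $f\in\cA$ and $\epsilon>0$.
\begin{enumerate}
\item[(a)] There is an ergodic $g\in\Diff^1_m(M)\cap\cB(f,\epsilon)$, topologically conjugate to $f$, whose Lyapunov exponents are all zero.
\item[(b)] If $f\in\cS$, $\bxi\prec\blam(f)$ and $\gap(\bxi)\ge0$, then there is an ergodic $g\in\Diff^1_m(M)\cap\cB(f,\epsilon)$, topologically conjugate to $f$, with $\blam(g)=\bxi$.
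\end{enumerate}
\end{theorem}

For example, by Ruelle's inequality, the map $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ of $\T^2$ is topologically conjugate to an ergodic area-preserving $C^1$ diffeomorphism with zero metric entropy. Zero exponents are $C^1$-generic among area-preserving maps that are not Anosov \cite{Bo}, and ergodicity is $C^1$-generic as well \cite{ACW,TL}. Those theorems concern residual sets, however, and they do not allow one to prescribe the topological conjugacy class.

\subsection{Comments on the proofs}

Following Shub--Wilkinson \cite{SW} and Baraviera--Bonatti \cite{BB}, the proof in \cite{BKR} mixes two neighboring exponents by a rotation in small balls. Each rotation costs a bounded amount of expansion, so the rotations have to be frequent. They take place all over the manifold, in balls of uncontrolled eccentricity.

We use rare but very strong perturbations, which we call \emph{kicks}. An orbit is kicked about once every $N$ steps, where $N$ is huge, and a kick may cost it a factor $e^{-bN}$ of expansion. The kicks nevertheless belong to a compact family of diffeomorphisms of a cube, independent of $N$. The relevant minor of their derivative is exponentially small on a fixed open set, and it is never much smaller than that anywhere else. This lower bound, which holds at every point, is what preserves uniform hyperbolicity.

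Because the kicks are rare, all of them can be placed near one periodic orbit, which we first make almost neutral. There a kick can be distributed over many iterates by a smooth conjugacy. This makes it $C^1$-small without changing the exponents.

Several ingredients come from earlier work. Slowing down a periodic orbit goes back to Katok \cite{Ka}, and it is also the starting point of \cite{HJJ}. Cancelling a long stretch of expansion by small perturbations, made where domination is weak, is the method of Ma\~n\'e, Bochi and Viana \cite{Bo,BV}; in their setting there is no hyperbolicity to be preserved. From \cite{BKR} we take the damping of perturbations along towers, the use of a multiparameter family to hit a spectrum exactly, and the iteration along a segment of spectra.

\subsection{Further directions}

The question of \cite[\S1.7.2]{BKR} is answered here only for $r=1$. Our kicks have extremely small supports, and we obtain no H\"older bound for the derivative. We do not know whether the entropy of an area-preserving Anosov diffeomorphism of $\T^2$ is bounded below in terms of its $C^2$ norm, or whether Theorem~\ref{t.limit} holds in class $C^{1+\alpha}$. The paper also does not settle the general flexibility conjectures \cite[Conjectures~1.1 and~1.2]{BKR}, which concern $C^\infty$ maps on arbitrary manifolds.

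\subsection{Organization of the paper}

Section~\ref{s.reduction} derives Theorems~\ref{t.spectra} and~\ref{t.entropy} from two propositions. The first, on slowing down, is proved in Section~\ref{s.slow}. Sections~\ref{s.model} and~\ref{s.kicks} construct the kicks, and Section~\ref{s.central} uses them to prove the second. Theorems~\ref{t.compact} and~\ref{t.limit} are proved in Section~\ref{s.additional}.

\section{Reduction to a central proposition}\label{s.reduction}

\subsection{A periodic orbit and a metric}\label{ss.orbit}

Fix $f\in\cA$ for the rest of the paper, together with a periodic point $p$ of period $q$ and orbit $\cO$. By the multiplicative Jordan decomposition,
\[
Df^q(p)=Ke^{qB},
\]
where $K$ and $B$ commute, $B$ has real eigenvalues, and $K$ is semisimple with eigenvalues of modulus one. The trace of $B$ is zero.

Choose an inner product on $T_pM$ such that $E^\uu\perp E^\sss$ and the form $\langle Bv,v\rangle$ is positive definite on $E^\uu$ and negative definite on $E^\sss$. If $B$ has simple spectrum, we also make its eigenlines orthogonal. Averaging over the closure of the group generated by $K$, we may assume that $K$ is an isometry.

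For $y=f^i(p)$ put
\[
B_y=Df^i(p)\,B\,Df^i(p)^{-1},\qquad K_y=Df(y)\,e^{-B_y}.
\]
Then $K_yB_y=B_{f(y)}K_y$, and the product of the $K_y$ around $\cO$ is $K$. We can therefore transport the inner product along $\cO$ so that each $K_y$ is an isometry. Extend the result to a smooth Riemannian metric on $M$, the \emph{reference metric}. For a toral automorphism take $p=0$ and the constant extension. By the choice of inner product,
\begin{equation}\label{e.monotone}
\|(K_ye^{sB_y})^{\pm1}\|\le\|Df(y)^{\pm1}\|\qquad(0\le s\le1).
\end{equation}

We say that $g\in\cA$ has \emph{type} $s\in(0,1]$ if $g=f$ on $\cO$ and $Dg(y)=K_ye^{sB_y}$ for all $y\in\cO$. Thus $f$ has type $1$. A map of small type is almost isometric along $\cO$.

\subsection{Two propositions}

Embed $M$ in a Euclidean space, and regard derivatives as linear maps into that space. Define
\begin{align*}
d_0(g,g')&=\sup|g-g'|+\sup|g^{-1}-g'^{-1}|,\\
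d_1(g,g')&=d_0(g,g')+\sup\|Dg-Dg'\|+\sup\|D(g^{-1})-D(g'^{-1})\|,\\
d_w(g,g')&=d_0(g,g')+\int\|Dg-Dg'\|\dd m.
\end{align*}
The metric $d_1$ is complete on $\Diff^1_m(M)$. The functions $g\mapsto\Lip(g^{\pm1})$ are uniformly continuous for $d_1$ on any set where they are bounded.

\begin{proposition}[Slowing down]\label{p.slow}
There is $C_0=C_0(f)$ with the following property. Let $g\in\cA$ have type $s$, and let $0<s'<s$ and $\eta>0$. Then there is a path $(g_t)_{t\in[0,1]}$ in $\cA$ from $g$ to a map $g_1$ of type $s'$ such that
\begin{gather*}
d_w(g_t,g)<\eta,\qquad d_1(g_t,g)<C_0s+\eta,\qquad |h_m(g_1)-h_m(g)|<\eta,\\
\Lip(g_t^{\pm1})<\max\{\Lip(g^{\pm1}),\Lip(f^{\pm1})\}+\eta.
\end{gather*}
If $g\in\cS$, the path can be taken in $\cS$, with $|\blam(g_1)-\blam(g)|<\eta$.
\end{proposition}

\begin{proposition}[Central proposition]\label{p.central}
There is $c=c(d)\in(0,1)$, and for each $\epsilon>0$ there is $s_0=s_0(f,\epsilon)>0$, such that the following holds for every $g\in\cA$ of type $s\le s_0$ and every $\eta>0$.
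\begin{enumerate}
\item[(a)] There is a path in $\cA$ from $g$ to a map of entropy at most $(1-c)h_m(g)$.
\item[(b)] If $g\in\cS$ and $\gap(\blam(g))\ge\sigma>0$, there is a continuous family $(g_a)_{a\in[0,1]^{d-1}}$ in $\cS$, with $g_0=g$, such that the vectors $\big(\hat\lambda_k(g_a)-\hat\lambda_k(g)\big)_{1\le k<d}$ cover the cube $[-c\sigma,-\eta]^{d-1}$.
\end{enumerate}
Every map $g'$ in the path or family equals $g$ near $\cO$ and satisfies $d_1(g',g)<\epsilon$.
\end{proposition}

The point is that $c$ does not depend on $\epsilon$. The exponents move by a definite amount however small the perturbation is.

\subsection{Iteration}

Given $g\in\cA$ of type $s$ and $\epsilon>0$, call a map $g'$ \emph{admissible} if
\begin{gather*}
d_w(g',g)<\epsilon,\qquad d_1(g',g)<C_0s+\epsilon,\\
\Lip(g'^{\pm1})<\max\{\Lip(g^{\pm1}),\Lip(f^{\pm1})\}+\epsilon.
\end{gather*}

\begin{proposition}\label{p.iterate}
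Let $g\in\cA$ have type $s$ and let $\epsilon>0$.
\begin{enumerate}
\item[(a)] For every $\theta>0$ there is a path of admissible elements of $\cA$ from $g$ to a map of type less than $\epsilon$ and entropy less than $\theta$.
\item[(b)] If $g\in\cS$, $\bxi\prec\blam(g)$ and $\gap(\bxi)>0$, there is a path of admissible elements of $\cS$ from $g$ to a map of type less than $\epsilon$ and spectrum $\bxi$. Moreover, some compact set of admissible elements of $\cS$ realizes all zero-sum vectors close to $\bxi$ as spectra.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with (b). Put $\sigma=\frac12\min\{\gap(\bxi),\gap(\blam(g))\}$, and choose $n$ such that $(\hat\lambda_k(g)-\hat\xi_k)/n<c\sigma$ for all $k<d$. Next choose $\epsilon'>0$ so small that $n$ perturbations of $d_1$-size $\epsilon'$ change the quantities in the definition of admissibility by less than $\epsilon/2$.

Use Proposition~\ref{p.slow} to deform $g$ to a map $\tilde g\in\cS$ of type less than $\min\{\epsilon,s_0(f,\epsilon')\}$. We take the tolerance $\eta<\epsilon/2$ so small that $\gap(\blam(\tilde g))\ge\sigma$ and
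\[
\delta_k:=\frac{\hat\lambda_k(\tilde g)-\hat\xi_k}{n}\in(0,c\sigma)\qquad(1\le k<d).
\]
By concavity, $\gap\ge\sigma$ on the segment from $\blam(\tilde g)$ to $\bxi$. Now apply Proposition~\ref{p.central}(b) $n$ times, with size $\epsilon'$ and with $\eta<\min_k\delta_k$. Each time, move along a straight line in the parameter cube to a map for which every $\hat\lambda_k$ has dropped by exactly $\delta_k$. The type does not change, so the proposition can be applied again. The resulting path ends at spectrum $\bxi$. The last family is the required compact set, since $(-\delta_k)_k$ is interior to $[-c\sigma,-\eta]^{d-1}$.

For (a), choose $n$ with $(1-c)^n(h_m(g)+1)<\theta$. Slow down in the same way, with $\eta<1$, and apply Proposition~\ref{p.central}(a) $n$ times.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t.spectra} and~\ref{t.entropy}]
Apply Proposition~\ref{p.iterate} to $g=f$. Part (b) gives Theorem~\ref{t.spectra}. Part (a) and the intermediate value theorem give Theorem~\ref{t.entropy}.
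\end{proof}

\section{Adapted metrics and slowing down}\label{s.slow}

A continuous Riemannian metric is \emph{adapted} to $g\in\cA$ if $E^\uu\perp E^\sss$ and $Dg$ strictly expands $E^\uu$ and strictly contracts $E^\sss$ in one step. When $g\in\cS$ we ask for more: the lines $E_i$ are mutually orthogonal, and the functions $\chi_i=\log\|Dg|_{E_i}\|$ satisfy $\gap(\chi_1,\dots,\chi_d)>0$ at every point.

\begin{lemma}\label{l.adapted}
If $g$ has type $s$, then it has an adapted metric that equals the reference metric at the points of $\cO$.
\end{lemma}

\begin{proof}
Let $|\cdot|_0$ be an adapted metric; see \cite{KH} and, for $g\in\cS$, \cite[Proposition~3.1]{BKR}. Let $|\cdot|_1$ be a continuous metric that makes the bundles orthogonal and equals the reference metric on $\cO$. Since $Dg(y)=K_ye^{sB_y}$, this second metric satisfies the required inequalities on a compact neighborhood $V$ of $\cO$.

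Given $n$, take a continuous $\beta_0\colon M\to[0,1]$ equal to $1$ on $\cO$, and put $\beta=\frac1n\sum_{i<n}\beta_0\circ g^i$. If the support of $\beta_0$ is small enough, then $\beta$ and $\beta\circ g$ vanish outside $V$. Also $\beta=1$ on $\cO$ and $|\beta\circ g-\beta|\le1/n$. Use the metric $(1-\beta)|\cdot|_0^2+\beta|\cdot|_1^2$. If $g\in\cS$, use instead the norm $|\cdot|_0^{1-\beta}|\cdot|_1^{\beta}$ on each $E_i$, keeping the lines orthogonal. The inequalities hold with a uniform margin, up to an error $O(1/n)$, so the metric is adapted when $n$ is large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.slow}]
We use the familiar device of superposing small perturbations at widely separated scales. Work in a volume-preserving chart centered at $y\in\cO$, and let $D(\rho)$ be the closed ball of radius $\rho$. As $B_y$ has trace zero, there is a smooth divergence-free field $X$, supported in $D(2)$, that equals $-B_yz$ on $D(1)$. Let $X_\rho^t$ be the flow of $\rho X(z/\rho)$.

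Choose a large $n$ and radii $\rho_1>\dots>\rho_n$ such that $e^{-tB_y}D(2\rho_{i+1})\subset D(\rho_i/2)$ for all $t\in[0,1]$. For $0\le\theta\le(s-s')/n$ put
\[
Y_\theta=X_{\rho_1}^\theta\circ\dots\circ X_{\rho_n}^\theta .
\]
Near the origin, $Y_\theta=e^{-n\theta B_y}$. Given $z\in D(2\rho_1)$, let $i$ be the largest index with $z\in D(2\rho_i)$. The factors of index greater than $i$ are the identity near $z$. The $i$th factor preserves $D(2\rho_i)$ and has derivative $I+O(1/n)$. The remaining factors act linearly on the image. Hence
\[
DY_\theta(z)=e^{-(i-1)\theta B_y}\big(I+O(1/n)\big).
\]
Perform this construction at every $y\in\cO$, and let $g_t=g\circ Y_{t(s-s')/n}$. Then $g_1$ has type $s'$.

Given $\delta>0$, take $n$ large and then $\rho_1$ small. We have $g_t=g$ outside a small neighborhood of $\cO$. Inside it, $Dg_t$ is $\delta$-close to one of the maps $K_ye^{s''B_y}$ with $s'\le s''\le s$. Together with \eqref{e.monotone}, this gives the bounds for $d_w$, $d_1$ and $\Lip$.

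In the metric of Lemma~\ref{l.adapted}, $Dg_t$ is everywhere $O(\delta)$-close to a linear map that respects the splitting of $g$ and satisfies the inequalities defining an adapted metric. The margin in these inequalities does not depend on $\delta$. By the usual cone criteria (see \cite{KH} and \cite[Appendix~B]{BDV}), $g_t\in\cA$ for small $\delta$, and $g_t\in\cS$ if $g\in\cS$. Moreover the invariant bundles converge uniformly to those of $g$ as $\delta\to0$. The entropy, and for $g\in\cS$ each exponent, is the integral of the logarithmic Jacobian along one of these bundles. The integrands are uniformly bounded and converge in measure to those of $g$, so the integrals converge.
\end{proof}

\section{The model deformation}\label{s.model}

Let $Q=[-1,1]^d$. For a matrix $A$, write $\det_kA$ for its leading principal minor of order $k$.

\begin{lemma}\label{l.model}
For each $j\in\{1,\dots,d-1\}$ there is a smooth family $(\psi^j_\tau)_{\tau\in[0,1]}$ of volume-preserving diffeomorphisms supported in the interior of $Q$, with $\psi^j_0=\id$, such that:
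\begin{enumerate}
\item[(a)] $\psi^j_\tau$ changes only the coordinates $z_j$ and $z_{j+1}$;
\item[(b)] $\det_kD\psi^j_\tau=1$ for $k\ne j$;
\item[(c)] the function $\Delta_\tau=\det_jD\psi^j_\tau$ satisfies $\Delta_\tau\ge\frac12(1-\tau^2)$ on $Q$;
\item[(d)] $\Delta_\tau=1-\tau^2$ on a neighborhood $W$ of the origin that is independent of $\tau$ and $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta\colon\R\to[0,1]$ be smooth, supported in $(-1,1)$, and equal to $1$ on $[-\frac12,\frac12]$. Let $\varphi$ be smooth, odd and supported in $[-1,1]$, with $|\varphi'|\le1$ and $\varphi(t)=t$ near $0$. It has a primitive $\Phi$ supported in $[-1,1]$. For small $\kappa>0$, let $U_t$ and $V_t$ be the flows in the $(x,y)$-plane of the Hamiltonians
\[
\kappa^2\beta(x)\Phi(y/\kappa)\qquad\text{and}\qquad\kappa^2\beta(y)\Phi(x/\kappa).
\]
They are supported in $\{|y|\le\kappa\}$ and $\{|x|\le\kappa\}$, respectively. On $[-\frac14,\frac14]^2$, and for $0\le t\le1$, they are the shears
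\[
U_t(x,y)=\big(x+t\kappa\varphi(y/\kappa),\,y\big),\qquad V_t(x,y)=\big(x,\,y-t\kappa\varphi(x/\kappa)\big).
\]
After the narrow coordinate is rescaled by $1/\kappa$, each vector field has derivative $O(\kappa)$. The diagonal entries of $DU_t$ and $DV_t$ are thus $1+O(\kappa)$ everywhere. Fix $\kappa$ so small that they are at least $\frac12$.

Consider the upper left entry of $D(U_t\circ V_t)$ at a point $(x,y)$. If $|x|\ge\kappa$, or if the second coordinate of $V_t(x,y)$ has modulus at least $\kappa$, then one of the two derivatives is the identity and the entry is at least $\frac12$. Otherwise $|x|<\kappa$ and $|y|<2\kappa$, and both maps are shears. The entry is then $1-t^2\varphi'(x/\kappa)\varphi'(y'/\kappa)$, where $(x,y')=V_t(x,y)$. This is at least $1-t^2$, with equality near the origin.

Let $\psi^j_\tau$ act on $(z_j,z_{j+1})$ by $U_t\circ V_t$, where $t=\tau\prod_{i\ne j,j+1}\beta(z_i)$, and fix the other coordinates. All rows of $D\psi^j_\tau$ except rows $j$ and $j+1$ are those of the identity. So $\det_k$ equals $1$ for $k<j$, the entry just estimated for $k=j$, and the Jacobian of $U_t\circ V_t$ for $k>j$.
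\end{proof}

Let $w>0$ denote the proportion of the volume of $Q$ occupied by $W$.

\section{Kicks}\label{s.kicks}

In this section $g\in\cA$ has type $s$, and we use the adapted metric of Lemma~\ref{l.adapted}.

\subsection{Towers with base in a prescribed set}

\begin{lemma}\label{l.tower}
Let $U$ be a nonempty open set. Let $G_N$ be open sets such that almost every point lies in $G_N$ for all large $N$. Then for every large $N$ there is an open set $Z'\subset U\cap G_N$ with $m(Z')>1/(12N)$ such that $Z',g(Z'),\dots,g^{2N-1}(Z')$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Choose $U_0\subset U$ of positive measure that is contained in $G_N$ for all large $N$. By ergodicity, $\bigcup_{|i|\le N}g^i(U_0)$ has measure greater than $\frac12$ when $N$ is large.

Almost every point is nonperiodic. Hence every set of positive measure has a subset of positive measure that is disjoint from its first $2N-1$ iterates. By exhaustion there is a measurable $Z_0\subset U_0$ with this disjointness property that is maximal modulo null sets. By maximality, $U_0\subset\bigcup_{|i|<2N}g^i(Z_0)$ modulo null sets. Therefore $6N\,m(Z_0)>\frac12$. Take a compact subset of $Z_0$ of measure greater than $1/(12N)$, and let $Z'$ be a small neighborhood of it.
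\end{proof}

\subsection{Boxes}

Suppose we are given a point $x$, an orthonormal frame $(e_1,\dots,e_d)$ at $x$, an index $j<d$ and a number $R\ge1$. Let $\Gamma$ be the diagonal matrix with entries $1$ in positions $j$ and $j+1$, and $R$ elsewhere. Choose a smooth local parametrization $\Psi$ of $M$, with constant Jacobian, that sends $0$ to $x$ and the canonical basis to the given frame. For small $\rho>0$ put $\Psi_\rho(z)=\Psi(\rho\Gamma z)$.

We call $P=\Psi_\rho(Q)$ a \emph{box of index $j$} with center $x$. The \emph{kick of strength $\tau$} on $P$ is $\Psi_\rho\circ\psi^j_\tau\circ\Psi_\rho^{-1}$, extended by the identity. It preserves $m$ and $P$. As $\rho\to0$, its derivative at $\Psi_\rho(z)$, read in any continuous extension of the frame, converges to
\begin{equation}\label{e.limit}
\Gamma\,D\psi^j_\tau(z)\,\Gamma^{-1},
\end{equation}
uniformly in $z$ and $\tau$. By Lemma~\ref{l.model}(a), conjugation by $\Gamma$ only divides some off-diagonal entries by $R$.

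Suppose that such data are assigned to every point of an open set, with $R$ fixed. By Vitali's theorem, the set can be filled up to arbitrarily small measure with finitely many disjoint boxes, each as small as we wish in terms of its own data.

\subsection{Spreading a kick over many iterates}

\begin{lemma}\label{l.spread}
For every $\epsilon>0$ there are $\ell\ge1$ and $s_0>0$, depending only on $f$ and $\epsilon$, such that every $g$ of type $s\le s_0$ has a nonempty open set $U$ with the following property. Let $Z\subset U$ be a finite disjoint union of sufficiently small boxes, with $Z,g(Z),\dots,g^\ell(Z)$ pairwise disjoint. Let $\zeta$ act by a kick on each box. Then $g\circ\zeta$ is conjugate, by an element of $\Diff^r_m(M)$, to a map $g'$ that equals $g$ near $\cO$ and satisfies $d_1(g',g)<\epsilon$. The map $g'$ depends continuously on the strengths of the kicks, and it equals $g$ when they all vanish.
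\end{lemma}

\begin{proof}
Given $\ell$, let $s_0=1/(\ell\|B\|)$. For $0\le i\le\ell$, the map $Dg^i(p)$ is the product of an isometry and $e^{isB}$, so it and its inverse have norm at most $e$. Choose $U$ close to $p$, with closure disjoint from $\cO$. We may assume that $\|(Dg^i)^{\pm1}\|\le3$ on $U$ for these $i$, that the adapted and reference metrics are within a factor $2$ on $U$, and that $\|(Dg)^{\pm1}\|\le\Lip(f^{\pm1})+1$ on the first $\ell$ iterates of $U$.

Let $\zeta_i$ be obtained from $\zeta$ by multiplying all strengths by $i/\ell$. Thus $\zeta_0=\id$ and $\zeta_\ell=\zeta$. Define
\begin{align*}
\omega&=g^i\circ\zeta_{i+1}\circ\zeta_i^{-1}\circ g^{-i}&&\text{on }g^i(Z),\quad0\le i<\ell,\\
H&=g^i\circ\zeta_i\circ\zeta^{-1}\circ g^{-i}&&\text{on }g^i(Z),\quad1\le i\le\ell,
\end{align*}
and let both maps be the identity elsewhere. They belong to $\Diff^r_m(M)$, and $H$ is the identity on $Z$ and on $g^\ell(Z)$.

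Put $g'=g\circ\omega$. We claim that $g'\circ H=H\circ g\circ\zeta$. For $z\in Z$, both sides send $z$ to $g(\zeta_1z)$. For $1\le i<\ell$, both send $g^i(z)$ to $g^{i+1}(\zeta_{i+1}\zeta^{-1}z)$. Everywhere else, both equal $g$.

The maps $\psi^j_{(i+1)\tau/\ell}\circ(\psi^j_{i\tau/\ell})^{-1}$ and their inverses have derivative $I+O(1/\ell)$, with a constant depending only on $d$. Conjugation by $\Gamma$ does not increase this error. Conjugation by the frame and by $Dg^i$ multiplies it by an absolute constant. If the boxes are small, then $\omega^{\pm1}$ is $C^0$-close to the identity and has derivative $I+O(1/\ell)$. Hence $d_1(g',g)\le C(f)/\ell$, and it suffices to choose $\ell$ large. Finally, the support of $\omega$ is a compact set disjoint from $\cO$.
\end{proof}

\section{Proof of the central proposition}\label{s.central}

Take $\ell$, $s_0$ and $U$ from Lemma~\ref{l.spread}, and put $c=w/(200d)$. Smooth conservative conjugacy preserves $\cA$, $\cS$ and the exponents. It is therefore enough to prove both parts for maps of the form $g\circ\zeta$.

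We choose a large $N>\ell$ first and the boxes afterwards. The letter $C$ and the notation $O(\cdot)$ stand for bounds that may depend on $g$, but not on $N$ or on the parameters. Bounds written $O_N(1)$ may also depend on $N$. In each part there is a number $b>0$, and a parameter $a\in[0,1]$ corresponds to the strength $\tau(a)$ defined by
\[
1-\tau(a)^2=e^{-abN}.
\]

\subsection{The whole spectrum}

We prove part (b). Let $b=\sigma/10$ and
\[
G_N=\Big\{x\;;\ \Big|\sum_{n<N}\chi_i(g^nx)-N\lambda_i(g)\Big|<\frac{\sigma N}{8}\ \text{ for all }i\Big\}.
\]
For $x\in G_N$, the vector of these $d$ Birkhoff sums has gap at least $3\sigma N/4$.

Take $Z'$ from Lemma~\ref{l.tower}. For each $j<d$, choose boxes of index $j$ in $Z'$ with total measure greater than $1/(12dN)$, all the boxes being disjoint. We use $R=1$ and frames with $e_i\in E_i$. Let $Z$ be the union of the boxes; then $m(Z)\le1/(2N)$. For $a\in[0,1]^{d-1}$, let $\zeta=\zeta_a$ be the kick of strength $\tau(a_j)$ on each box of index $j$. Put $F=F_a=g\circ\zeta$. Visits of an $F$-orbit to $Z$ are at least $2N$ steps apart.

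Write all derivatives in orthonormal frames along the $E_i$, chosen continuously on each box. Then $Dg$ is diagonal with entries $\pm e^{\chi_i}$. Let $A(x)$ be the matrix of $D\zeta(x)$ and let $\alpha_k=\det_kA$, with $\alpha_0=1$. Outside $Z$ we have $\alpha_k=1$. By \eqref{e.limit} and Lemma~\ref{l.model}, if the boxes are small then on a box of index $j$:
\begin{align}
&\|A\|\le C,\qquad \tfrac14e^{-bN}\le\alpha_k\le C;\label{e.a1}\\
&\tfrac12\le\alpha_k\le2\quad\text{if $k\ne j$ or $a_j=0$};\label{e.a2}\\
&\alpha_j\le2e^{-bN}\quad\text{on a proportion $w$ of the box, if $a_j=1$}.\label{e.a3}
\end{align}

\begin{lemma}\label{l.growth}
Let $\nu_n(x)$ be the number of $i\in\{0,\dots,n-1\}$ with $F^i(x)\in Z$. If $N$ is large, then for all $x$, $n$ and $k$,
\[
\log\|\wed^kDF^n(x)\|=\sum_{i<n}\big(\hat\chi_k\circ\zeta+\log\alpha_k\big)(F^ix)+O(\nu_n(x))+O_N(1),
\]
where $\hat\chi_k=\chi_1+\dots+\chi_k$.
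\end{lemma}

\begin{proof}
Write a $k$-vector as $v=v_0\,e_1\wedge\dots\wedge e_k+v_\perp$, with $v_\perp$ orthogonal to the first term, and let $\cC(t)=\{|v_\perp|\le t|v_0|\}$. The map $\wed^kDg$ sends each $\cC(t)$ into itself and multiplies $|v_0|$ by $e^{\hat\chi_k}$. At points of $G_N$, the map $\wed^kDg^N$ sends $\cC(t)$ into $\cC(te^{-3\sigma N/4})$.

Fix $t=e^{-2bN}$. For $x\in Z$ and $v\in\cC(t)$, inequality \eqref{e.a1} gives, when $N$ is large,
\[
\big|(\wed^kA\,v)_0-\alpha_kv_0\big|\le Ct|v_0|\le\tfrac12\alpha_k|v_0|.
\]
So the kick multiplies $|v_0|$ by $\alpha_k$ up to a factor $2$, and it sends $v$ into $\cC(Ce^{bN})$. Now $\zeta(x)\in Z\subset G_N$ and $3b<3\sigma/4$. The next $N$ steps of $g$ therefore bring the vector back into $\cC(t)$, before any further kick.

Consequently a vector that starts in $\cC(t)$, at any point, lies in $\cC(t)$ at every visit to $Z$ and in $\cC(Ce^{bN})$ at all times. Its norm is comparable with $|v_0|$ up to a factor depending only on $N$, and so it grows as the lemma states. Since $\cC(t)$ contains a fixed basis of the space of $k$-vectors, the operator norm obeys the same estimate.
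\end{proof}

Let $\mathsf s_1\ge\dots\ge\mathsf s_d$ be the singular values of $DF^n(x)$. Subtracting the formulas for $k$ and $k-1$ and using \eqref{e.a1}, we obtain
\[
\Big|\log\mathsf s_k-\sum_{i<n}\chi_k(\zeta F^ix)\Big|\le(bN+C)\,\nu_n(x)+O_N(1).
\]
Let $\gamma>0$ be the minimum of $\gap(\chi_1,\dots,\chi_d)$ over $M$. Split the orbit into blocks of length $N$ that start at the visits to $Z$, and the remaining single steps. The function $\gap$ is superadditive, so
\begin{align*}
\gap(\log\mathsf s_1,\dots,\log\mathsf s_d)
&\ge\nu_n\big(\tfrac34\sigma N-2bN-C\big)+\gamma\,(n-N\nu_n)-O_N(1)\\
&\ge\min\{\gamma,\sigma/2\}\,n-O_N(1).
\end{align*}

By a theorem of Bochi and Gourmelon \cite[Theorem~A]{BG}, if $\mathsf s_k/\mathsf s_{k+1}$ grows exponentially in $n$, uniformly in $x$, then there is a dominated splitting whose first bundle has dimension $k$. This holds here for every $k$, so $F$ has a simple dominated splitting. Its expansion along the $k$th line is comparable with $\mathsf s_k$. The displayed bound also shows that $\mathsf s_u$ grows and $\mathsf s_{u+1}$ decays, uniformly and exponentially. Hence $F\in\cS$.

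Integrate Lemma~\ref{l.growth}, divide by $n$ and let $n\to\infty$. As $F$ and $\zeta$ preserve $m$,
\[
\hat\lambda_k(F_a)-\hat\lambda_k(g)=\int_Z\log\alpha_k\dd m+O(1/N).
\]
If $a_k=0$, the right side is $O(1/N)$ by \eqref{e.a2}, and so it exceeds $-\eta$ for large $N$. If $a_k=1$, then by \eqref{e.a1} and \eqref{e.a3} it is at most
\[
-\frac{w}{12dN}\,bN+O(1/N)<-c\sigma.
\]
The left side is continuous in $a$. By the Poincar\'e--Miranda theorem \cite{Ku}, its values cover $[-c\sigma,-\eta]^{d-1}$. This proves part (b).

\subsection{The entropy}

We now prove part (a). Let $b=h_m(g)/(4d)$. Both $\lambda_1(g)$ and $-\lambda_d(g)$ are at least $4b$, so Lemma~\ref{l.tower} applies to
\[
G_N=\big\{x\;;\ \|Dg^N|_{E^\uu(x)}\|>e^{3bN},\ \ \|Dg^{-N}|_{E^\sss(x)}\|>e^{3bN}\big\}.
\]
At each $x\in Z'$ choose an orthonormal frame whose first $u$ vectors span $E^\uu$ and whose other vectors span $E^\sss$. We require $e_u$ to be a vector of $E^\uu$ most expanded by $Dg^N$, and $e_{u+1}$ to be a vector of $E^\sss$ most expanded by $Dg^{-N}$.

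Choose disjoint boxes of index $u$ in $Z'$, with union $Z$ of measure greater than $1/(12N)$. We take $R$ large in terms of $N$, and then take the boxes small. For $a\in[0,1]$, let $\zeta$ be the kick of strength $\tau(a)$ on every box, and let $F=F_a=g\circ\zeta$.

Every $F$-orbit splits into single steps of $g$ and disjoint blocks. Each block consists of $N$ steps of $g$, a kick, and $N$ further steps of $g$. Suppose the kick takes place at $\Psi_\rho(z)$, in a box with center $x$. By \eqref{e.limit}, the derivative along the block is as close as we wish to
\[
A^+\,T\,A^-,\qquad A^-=Dg^N(g^{-N}x),\quad A^+=Dg^N(x).
\]
Here $T$ acts on the plane of $e_u$ and $e_{u+1}$ by a bounded matrix of determinant one, and it is the identity on the orthogonal complement. The upper left entry of that matrix is $\Delta=\Delta_{\tau(a)}(z)\ge\frac12e^{-bN}$.

Split vectors as $v=v^\uu+v^\sss$. The relation $v_1=A^+TA^-v_0$ can be written as
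\begin{equation}\label{e.cross}
v_0^\uu=P_{11}v_1^\uu+P_{12}v_0^\sss,\qquad v_1^\sss=P_{21}v_1^\uu+P_{22}v_0^\sss .
\end{equation}
We claim that all the $P_{ij}$ are small. Put $\xi=(A^+)^{-1}v_1^\uu$ and $\xi'=A^-v_0^\sss$. If $\gamma>0$ is a one-step hyperbolicity rate of $g$ in the adapted metric, then $|\xi|\le e^{-\gamma N}|v_1^\uu|$ and $|\xi'|\le e^{-\gamma N}|v_0^\sss|$. Since $e_u$ and $e_{u+1}$ are top singular vectors, we also have
\[
|\langle\xi,e_u\rangle|\le e^{-3bN}|v_1^\uu|,\qquad|\langle\xi',e_{u+1}\rangle|\le e^{-3bN}|v_0^\sss|.
\]
Solving the $2\times2$ system given by $T$, we find that the vectors $A^-v_0^\uu-\xi$ and $(A^+)^{-1}v_1^\sss-\xi'$ have norm at most
\[
C\Delta^{-1}\big(|\langle\xi,e_u\rangle|+|\langle\xi',e_{u+1}\rangle|\big).
\]
Finally, $(A^-)^{-1}$ contracts $E^\uu$ and $A^+$ contracts $E^\sss$. Therefore $\|P_{ij}\|\le C(e^{-\gamma N}+e^{-2bN})$, as claimed. Note also that
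\[
|\det P_{11}|^{-1}=\Delta\,\big|\det A^+|_{E^\uu}\big|\,\big|\det A^-|_{E^\uu}\big|.
\]

With our choices of $N$, $R$ and the boxes, the true derivative along each block also has the form \eqref{e.cross}, with $\|P_{ij}\|\le\frac1{10}$. The determinant formula holds for it up to a factor $2$, with the Jacobians of $g$ taken along the actual orbit.

If $|v_0^\sss|\le|v_0^\uu|$, then \eqref{e.cross} gives $|v_1^\uu|\ge9|v_0^\uu|$ and $|v_1^\sss|\le\frac15|v_1^\uu|$. The inverse behaves symmetrically on the opposite cone. Single steps of $g$ also strictly preserve these cones, and they expand the dominant component. As the blocks have bounded length, the cone criterion gives $F\in\cA$.

At the start of a block, the unstable space of $F$ is the graph of a linear map $S\colon E^\uu\to E^\sss$ with $\|S\|\le1$. On this graph, $v_1^\uu=P_{11}^{-1}(I-P_{12}S)v_0^\uu$. Measure Jacobians by projecting to $E^\uu$. Then the logarithmic unstable Jacobian of $F$ along the block is that of the $2N$ steps of $g$, plus $\log\Delta+O(1)$. Along single steps it equals that of $g$. Averaging over orbits as before, we get
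\[
h_m(F_a)=h_m(g)+\int_Z\log\Delta\dd m+O(1/N).
\]
For $a=1$ we have $\Delta\le C$ on $Z$, and $\Delta=e^{-bN}$ on a proportion $w$ of it. Thus, for large $N$,
\[
h_m(F_1)\le h_m(g)-\frac{wb}{12}+O(1/N)\le(1-c)\,h_m(g).
\]
This proves part (a) and completes the proof of Proposition~\ref{p.central}.\qed

\section{Proof of the additional results}\label{s.additional}

\subsection{Compact families}

\begin{proof}[Proof of Theorem~\ref{t.compact}]
Start from $g_0=f$ and apply Proposition~\ref{p.slow} repeatedly, with rapidly decreasing tolerances. This yields maps $g_k$ of type $2^{-k}$ with $d_1(g_{k+1},g_k)<(C_0+1)2^{-k}$. In case (a) we keep $h_m(g_k)>h_0$. In case (b) we keep $g_k\in\cS$ and $\bxi^0\prec\blam(g_k)$. The sequence converges to some $g_\infty\in\Diff^1_m(M)$.

For $k\ge1$, apply Proposition~\ref{p.iterate} to $g_k$ with $\epsilon=2^{-k}$. In case (a), let $\cK_k$ be a path along which the entropy drops below $1/k$. In case (b), the set $\{\bxi\preccurlyeq\bxi^0\;;\ \gap(\bxi)\ge1/k\}$ is compact. It is therefore realized by a finite union $\cK_k$ of the compact sets that the proposition provides.

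In both cases $\cK_k$ is compact and lies within distance $(C_0+1)2^{-k}$ of $g_k$. Hence $\cK=\{g_\infty\}\cup\bigcup_k\cK_k$ is compact, and it realizes all the required values.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{t.limit}]
Put $g_0=f$. We obtain $g_{k+1}$ from $g_k$ by Proposition~\ref{p.iterate}, with a tolerance $\epsilon_k<2^{-k-2}\epsilon$ that will be restricted further below. In case (a) we require $h_m(g_{k+1})<2^{-k}$. In case (b) we require
\[
\blam(g_{k+1})=\bxi+2^{-k-1}(\blam(f)-\bxi).
\]
These vectors have positive gap by concavity, and each is strictly majorized by the previous one, so the proposition applies. Since $g_{k+1}$ has type less than $\epsilon_k$, the distances $d_1(g_{k+1},g_k)$ are summable. Thus $g_k$ converges to some $g\in\Diff^1_m(M)\cap\cB(f,\epsilon)$.

\emph{Ergodicity and exponents.} Fix a dense sequence $(\phi_i)$ in $C(M)$. Once $g_k$ has been constructed, choose $n_k$ so that $g'=g_k$ satisfies, for all $i\le k$ and $j\le d$,
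\begin{align}
\Big\|\frac1{n_k}\sum_{t<n_k}\phi_i\circ g'^{\,t}-\int\phi_i\dd m\Big\|_{L^2}&<2^{-k},\label{e.erg}\\
\frac1{n_k}\int\log\|\wed^jDg'^{\,n_k}\|\dd m&<\hat\lambda_j(g_k)+2^{-k}.\label{e.exp}
\end{align}
The left sides are continuous with respect to $d_w$ on $\Diff^1_m(M)\cap\cB(f,\epsilon)$. Indeed, if $g'\to g''$ for $d_w$, then each iterate converges uniformly. Since $g'$ preserves $m$, each $Dg'\circ g'^{\,t}$ converges in measure, and bounded convergence applies.

We have $d_w(g_{l+1},g_l)<\epsilon_l$ for every $l$. So we can take the tolerances $\epsilon_l$, $l\ge k$, small enough that \eqref{e.erg} and \eqref{e.exp} also hold for $g'=g$. By \eqref{e.erg}, the projection of each $\phi_i$ onto the $g$-invariant functions is constant, so $g$ is ergodic. By \eqref{e.exp} and \eqref{e.inf}, $\hat\lambda_j(g)\le\lim_k\hat\lambda_j(g_k)$. The opposite inequality holds because \eqref{e.inf} is upper semicontinuous in the $C^1$ topology. The limit equals $\hat\xi_j$ in case (b). In case (a) it is zero, because $0\le\hat\lambda_j(g_k)\le h_m(g_k)$.

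\emph{Topological conjugacy.} Let $(g_{k,t})_{t\in[0,1]}$ be the path from $g_k$ to $g_{k+1}$. It lies in $\cA$. By structural stability there are homeomorphisms $\pi_{k,t}$, continuous in $t$, with $\pi_{k,0}=\id$ and $\pi_{k,t}\circ g_{k,t}=g_k\circ\pi_{k,t}$.

Let $\theta_k>0$ be less than a third of an expansivity constant of $g_k$. We have $d_0(g_{k,t},g_k)<\epsilon_k$. So if $\epsilon_k$ is small, every orbit of $g_{k,t}$ is $\theta_k$-shadowed by an orbit of $g_k$. If $\pi_{k,t}$ is $2\theta_k$-close to the identity, then by expansivity it sends each point to its shadow, and so it is in fact $\theta_k$-close. By continuity in $t$, the homeomorphism $\pi_k=\pi_{k,1}$ is $\theta_k$-close to the identity.

The map $\Pi_k=\pi_0\circ\dots\circ\pi_{k-1}$ satisfies $\Pi_k\circ g_k=f\circ\Pi_k$. Choose $\theta_k<2^{-k}$ small in terms of the modulus of continuity of $\Pi_k$, and then choose $\epsilon_k$. We have
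\[
\Pi_{k+1}=\Pi_k\circ\pi_k,\qquad\Pi_{k+1}^{-1}=\pi_k^{-1}\circ\Pi_k^{-1},
\]
so both $\Pi_k$ and $\Pi_k^{-1}$ converge uniformly. The limit $\Pi$ is a homeomorphism, and $\Pi\circ g=f\circ\Pi$.
\end{proof}

\end{document}
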